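\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tocsection}[1]{\section*{#1}\addcontentsline{toc}{section}{#1}}

\title{Broken vs.\ Unbroken Geodesics:\\ the Ambrose Problem for Affine Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cartan-Ambrose-Hicks theorem recovers a complete, simply connected affine manifold from its curvature and torsion along all broken geodesics that start at one point. We show that in every dimension $n\geq 5$ no bounded number of breaks suffices, even on closed manifolds in which any two points are joined by a geodesic. In particular, the affine version of Ambrose's problem has a negative answer. We also prove that unbroken geodesics do suffice for pseudoconvex, disprisoning connections, and that neither of these two conditions can be omitted.
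\end{abstract}

\tableofcontents

\tocsection{Introduction}

This article is concerned with the following question: along which curves must the curvature of a connection be known, if one wants to know the manifold?

Let us begin with the classical answers. Suppose that $M$ and $M'$ are complete, simply connected Riemannian manifolds, and that $I:T_pM\to T_{p'}M'$ is a linear isometry. Every broken geodesic $\gamma$ starting at $p$ has a partner $\gamma'$ starting at $p'$, and parallel transport along the two curves turns $I$ into an isometry $I_\gamma$ between the tangent spaces at their endpoints. Ambrose proved that $I$ is the differential of an isometry $M\to M'$ if $I_\gamma$ preserves the curvature tensor whenever $\gamma$ has at most \emph{one} break \cite{ambrose}. He asked whether \emph{unbroken} geodesics are enough. This is known as Ambrose's problem. Positive answers have been given for surfaces by Hebda and Itoh \cite{hebda1,itoh}, and for generic classes of metrics by Hebda and Angulo \cite{hebda2,angulo}.

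Hicks extended Ambrose's theorem to complete affine connections \cite{hicks1}, at the price of allowing \emph{arbitrarily many} breaks. There is an evident reason for this price. Complete connections do not obey the Hopf-Rinow theorem \cite{hicks2,bates}, and a region that is not reached by the curves under consideration can be altered at will. The affine version of Ambrose's problem therefore has to include the conclusion of the Hopf-Rinow theorem among its assumptions:
\begin{quote}
Let $M$ and $M'$ be complete, simply connected and \emph{geodesically connected} affine manifolds. Do unbroken geodesics suffice in the theorem of Hicks? If not, does one break suffice, or at least a number of breaks depending only on the dimension?
\end{quote}
We know of no earlier treatment of the problem in this form. Our main result (Theorem \ref{main}) answers all three questions in the negative. For every $n\geq5$ and every $k\geq 0$ we construct two closed, simply connected $n$-manifolds with complete, geodesically connected, torsion-free connections that are not isomorphic, although their curvature tensors correspond along all geodesics with at most $k$ breaks.

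\medskip

The construction occupies Section \ref{sec2} and has three steps. The first is algebraic: there are presentations of the trivial group, with relators of length at most three, whose triviality cannot be detected within a prescribed radius. The use of undecidability to produce such phenomena in Riemannian geometry goes back to Gromov and Nabutovsky \cite{gromov,nabutovsky}. The second step turns such a presentation into two simply connected Riemannian manifolds that are not isometric, but look alike along all paths up to a prescribed multiple of their diameter. As in Sunada's method \cite{sunada} they arise from two permutation actions of one group; here the associated coverings are modified by surgery. The third step passes to circle bundles over these manifolds. They carry connections whose geodesics are complete, but advance less than the distance $\pi$ in the base. The geodesic equation is that of a Gaussian thermostat, compare \cite{wojtkowski,agricola}.

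In Section \ref{sec3} we describe three variants, concerning Riemannian manifolds and curves of bounded length, non-compact affine manifolds, and metrics of split signature.

\medskip

Section \ref{sec4} contains a positive result. Beem and Parker have used two conditions, \emph{pseudoconvexity} and \emph{disprisonment}, as a substitute for the hypothesis of the Hopf-Rinow theorem \cite{beem}. We prove that under these conditions unbroken geodesics suffice (Theorem \ref{positive}). The reason is that the exponential map has odd degree. As a by-product, such connections are geodesically connected; the criteria in \cite{beem,costa} reach this conclusion under additional assumptions on conjugate points. Our examples show that neither pseudoconvexity nor disprisonment can be dropped from Theorem \ref{positive}.

Let us also say what is not done here. Our examples are not Levi-Civita connections of Riemannian metrics, and do not decide Ambrose's original problem. We construct no examples in dimensions $n\leq 4$ or in Lorentzian signature.

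Section \ref{sec1} fixes the terminology. Two routine proofs are collected in an Appendix, which is followed by a table of notations.

\section{Review: The Cartan-Ambrose-Hicks Theorem}
\label{sec1}

All manifolds and connections are smooth, and paths are piecewise smooth. An \emph{affine manifold} is a connected manifold with a connection on its tangent bundle; $R$ and $T$ denote curvature and torsion. It is \emph{complete} if all geodesics are defined on $\R$, and \emph{geodesically connected} if any two points are joined by a geodesic.

\subsection{Transport of Linear Isomorphisms}

Let $M$ and $M'$ be affine manifolds of the same dimension. We denote by $Q$ the manifold of triples $(x,x',J)$, where $J:T_xM\to T_{x'}M'$ is a linear isomorphism. A path $(c,c',J)$ in $Q$ is called \emph{horizontal} if
\begin{equation}
\label{horizontal}
\frac{\dd c'}{\dd t}=J\Big(\frac{\dd c}{\dd t}\Big)
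\qquad\text{and}\qquad J\text{ is parallel along }(c,c').
\end{equation}
For a given path $c$ in $M$ this is an ordinary differential equation for $(c',J)$. Hence a \emph{horizontal lift} of $c$ is determined by its value at any one time, though it need not exist for all times. If $M'$ is complete, then broken geodesics do have horizontal lifts, and $c'$ is again a broken geodesic.

A smooth map into $Q$ is called horizontal if it sends all paths to horizontal paths. By (\ref{horizontal}), the horizontal sections of $Q\to M$ are exactly the maps $x\mapsto(x,f(x),\dd f_x)$ with $f:M\to M'$ an affine local diffeomorphism.

\subsection{Admissible Isomorphisms}

We fix a point $(p,p',I)\in Q$ and assume that $M'$ is complete. For a broken geodesic $\gamma$ starting at $p$, we write $I_\gamma$ for the isomorphism at the end of the horizontal lift that starts with $I$.

\begin{definition}
The isomorphism $I$ is \emph{$k$-admissible} if $I_\gamma$ carries $R$ to $R'$ and $T$ to $T'$ for every broken geodesic $\gamma$ that starts at $p$ and has at most $k$ breaks. It is \emph{integrable} if $I=\dd f_p$ for an affine local diffeomorphism $f:M\to M'$.
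\end{definition}

\begin{theorem}[\cite{hicks1}]
\label{cah}
Let $M$ and $M'$ be complete and simply connected. If $I$ is $k$-admissible for all $k$, then it is the differential of an affine diffeomorphism $M\to M'$.
\end{theorem}

Our admissible isomorphisms will come from the following observation.

\begin{lemma}
\label{criterion}
Let $Z$ be an affine manifold with a point $z$, and let $q:Z\to M$ and $q':Z\to M'$ be affine local diffeomorphisms with $I=\dd q'_z\circ(\dd q_z)^{-1}$.
\begin{enumerate}
\item[(a)] If every broken geodesic from $p$ with at most $k$ breaks lifts along $q$ to a path starting at $z$, then $I$ is $k$-admissible.
\item[(b)] If $f$ integrates $I$, then $f\circ q=q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(q,q',\dd q'\circ\dd q^{-1}):Z\to Q$ is horizontal, and its values preserve curvature and torsion. This shows (a). The map $(q,f\circ q,\dd f)$ is also horizontal, covers $q$, and has the same value at $z$. Uniqueness of horizontal lifts shows (b).
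\end{proof}

In Section \ref{sec4} we also need Cartan's local lemma, in a form that is valid beyond conjugate points. Let $D_p\subset T_pM$ be the domain of $\exp_p$, and let $\gamma_v(t):=\exp_p(tv)$ for $0\leq t\leq1$.

\begin{lemma}
\label{cartan}
If $I$ is $0$-admissible, then the following map is horizontal:
\begin{equation*}
\sigma:D_p\to Q:v\mapsto(\exp_p(v),\exp_{p'}(Iv),I_{\gamma_v}).
\end{equation*}
\end{lemma}

The classical proof is recalled in Appendix \ref{app1}.

\section{Admissible Isomorphisms that are not Integrable}
\label{sec2}

We produce group actions in Section \ref{sec21}, Riemannian manifolds in Section \ref{sec22}, and affine connections in Section \ref{sec23}. The main theorem is assembled in Section \ref{sec24}. All actions are right actions.

\subsection{Presentations of the Trivial Group}
\label{sec21}

We use three classical facts. There is no algorithm that decides whether a finite presentation defines the trivial group (the Adian-Rabin theorem, see \cite{rabin}). Membership in a finitely generated subgroup of a free group is decidable, uniformly in the generators (see \cite{stallings}). Finally, every finitely generated subgroup of a free group is an intersection of subgroups of finite index (M.~Hall's theorem \cite{hall,stallings}).

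\begin{lemma}
\label{presentation}
For every natural number $r$ there exist
\begin{enumerate}
\item[(1)] a finite presentation $\langle S\mid\mathcal R\rangle$ of the trivial group, with relators of length at most $3$, and
\item[(2)] a transitive action of the free group $F$ on the set $S$ of generators on a finite set $\Omega$ with at least two elements, and a point $\omega_0\in\Omega$,
\end{enumerate}
such that every relator fixes every $\omega\in\Omega$ with $|\omega|\leq r$. Here $|\omega|$ is the least length of a word $u\in F$ with $\omega=\omega_0\cdot u$.
\end{lemma}

\begin{proof}
For a finite presentation, let $H\subset F$ be the subgroup generated by the finitely many elements $u\rho u^{-1}$ with $\rho\in\mathcal R$ and $u$ of length at most $r$. The equality $H=F$ is decidable, and implies that the presented group is trivial. Every finite presentation can be converted algorithmically into one with relators of length at most $3$. If $H=F$ held for all such presentations of the trivial group, triviality would thus be decidable.

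So there is a presentation as in (1) with $H\neq F$. By Hall's theorem, $H$ lies in a proper subgroup $F'$ of finite index. We let $\Omega$ be the set of right cosets of $F'$, and $\omega_0:=F'$. A relator $\rho$ fixes $\omega_0\cdot u$ if and only if $u\rho u^{-1}\in F'$, and this holds when $u$ has length at most $r$.
\end{proof}

\subsection{From Actions to Metrics}
\label{sec22}

We fix a dimension $d\geq4$, a number $r>3$, and data as in Lemma \ref{presentation}.

\subsubsection{Construction I: Graphs}

Let $m\geq2$ be the cardinality of $\Omega$. For $i=0,1$ we put
\begin{equation*}
A_i:=\Big\{f:\Omega\to\Z/m\;\Big|\;\sum_{\omega}f(\omega)=i\Big\}.
\end{equation*}
The group $F$ acts on both sets by permuting the coordinates, so that the indicator functions $e_\omega$ satisfy $e_\omega\cdot x=e_{\omega\cdot x}$. A function fixed by $F$ is constant, and hence has sum zero. Therefore:
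\begin{equation}
\label{fixed}
F\text{ has a fixed point in }A_0\text{, but none in }A_1.
\end{equation}

We enlarge $S$ to an alphabet $\hat S$ by adding one letter $[a]$ for each $a\in A_0$, and let $[a]$ act on $A_i$ by $f\mapsto f+a$. The free group $\hat F$ on $\hat S$ now acts transitively on $A_0$ and on $A_1$. It also acts on $B:=A_0\times\Omega$, by
\begin{equation*}
(f,\omega)\cdot x:=(f\cdot x,\omega\cdot x)
\qquad\text{and}\qquad
(f,\omega)\cdot[a]:=(f+a,\omega).
\end{equation*}
We have two $\hat F$-equivariant maps $\phi_i:B\to A_i$, namely
\begin{equation*}
\phi_0(f,\omega):=f\qquad\text{and}\qquad\phi_1(f,\omega):=f+e_\omega.
\end{equation*}
Let $\mathcal W$ be the finite set of the following words, where $a,b\in A_0$, $x\in S$ and $\rho\in\mathcal R$:
\begin{enumerate}
\item[(W1)] $[a]\,[b]\,[a+b]^{-1}$,
\item[(W2)] $[a]\,x\,[a\cdot x]^{-1}x^{-1}$,
\item[(W3)] $\rho\,[a]^{-1}$.
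\end{enumerate}
Each of them contains at most three letters from $S^{\pm1}$. The words (W1) and (W2) act trivially on $A_0$, $A_1$ and $B$. The word (W3) fixes $f\in A_i$ if and only if $a=f\cdot\rho-f$.

For a finite $\hat F$-set $V$, let $\Gamma(V)$ be the graph with vertex set $V$ and with an edge from $v$ to $v\cdot s$ for each $s\in\hat S$. Whenever a word $w\in\mathcal W$ fixes a vertex $v$, we attach a 2-cell along the loop that starts at $v$ and spells $w$. The resulting 2-complex is denoted by $Y(V)$.

\begin{lemma}
\label{simply}
The complexes $Y(A_0)$ and $Y(A_1)$ are simply connected.
\end{lemma}

\begin{proof}
Consider the subcomplex formed by the edges with labels $[a]$ and the cells (W1). It has exactly one edge for every ordered pair of vertices and a triangle for every ordered triple. It is thus connected and simply connected, and we may collapse it without changing the fundamental group. The cells (W2) then identify all edges with the same label $x\in S$. For each $\rho\in\mathcal R$ there is a cell (W3), and it imposes the relation $\rho$. The fundamental group is therefore $\langle S\mid\mathcal R\rangle$, which is trivial.
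\end{proof}

\begin{lemma}
\label{far}
Suppose $w\in\mathcal W$ does not fix $(f,\omega)\in B$, but fixes its image under $\phi_0$ or under $\phi_1$. Then $|\omega|>r$.
\end{lemma}

\begin{proof}
The word must be of the form $w=\rho[a]^{-1}$. If $|\omega|\leq r$, then $\rho$ fixes $\omega$ and $e_\omega$. In this case each of the three elements $(f,\omega)$, $f$ and $f+e_\omega$ is fixed by $w$ if and only if $f\cdot\rho=f+a$.
\end{proof}

\subsubsection{Construction II: Coverings}

We remove $2|\hat S|$ small open balls from $S^2\times S^{d-2}$, away from a sphere $\Sigma=S^2\times\{\ast\}$. The remainder $N_0$ is simply connected. Attaching one handle $[0,1]\times S^{d-1}$ for each $s\in\hat S$, we obtain a closed oriented manifold $N$ with $\pi_1N=\hat F$. A finite $\hat F$-set $V$ determines a covering $N(V)\to N$. It consists of a copy of $N_0$ for each vertex and a handle for each edge of $\Gamma(V)$.

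On the handle with label $s$ we choose a smooth, monotone function $u_s$ of the first coordinate that equals $0$ near one end and $1$ near the other.

\begin{lemma}
There is a Riemannian metric $h$ on $N$ with the following properties:
\begin{enumerate}
\item[(N1)] $N_0$ has intrinsic diameter less than $1$, and all segments $[0,1]\times\{y\}$ in the handles have length less than $2$.
\item[(N2)] $|\dd u_s|<2$ for all $s$.
\item[(N3)] Every isometry between open subsets of $N$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
For any metric $h'$ and small $\varepsilon>0$, the metric $\varepsilon h'+\sum_s\dd u_s^2$ satisfies (N1) and (N2). Both conditions are open. By a result of Sunada \cite{sunada}, see also \cite{hebda2}, the metrics satisfying (N3) are $C^\infty$-dense on every closed manifold of dimension at least two.
\end{proof}

Any two vertices of $\Gamma(A_i)$ are adjacent. By (N1), the diameter of $N(A_i)$ is therefore at most $2+1+2+1+2=8$.

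For each $w\in\mathcal W$ we choose a smoothly embedded circle $c_w\subset N$ that starts in $N_0$ and crosses the handles, along segments, as prescribed by the letters of $w$. Since $d\geq4$, we can take these circles disjoint from each other and from $\Sigma$. The components of the preimage of $c_w$ in $N(V)$ correspond to the orbits of $w$ in $V$. We call a component \emph{simple} if it belongs to a fixed point, i.e.\ if it covers $c_w$ with degree one.

We also choose a principal $\R/2\pi\Z$-bundle $P\to N$ that has degree one over $\Sigma$. For this purpose we extend the projection $N_0\to S^2$ over the handles, which is possible because it is null-homotopic on each boundary sphere, and pull back the Hopf bundle. We trivialize $P$ near the circles $c_w$, and equip it with a principal connection that is trivial there.

\subsubsection{Construction III: Surgery}

Let $U_w\cong S^1\times D^{d-1}$ be the closed tube of small radius $\eta$ around $c_w$. Let $C_w:=D^2\times S^{d-2}$ be the \emph{cap} that replaces $U_w$ in a surgery, for some fixed framing.

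The cap obtains a metric in the following way. Near its boundary, $U_w$ has the metric $\dd\tau^2+h_\tau$, where $\tau$ is the distance from $\partial U_w$. On a collar $[0,1]\times\partial U_w$ of $C_w$ we take $\dd\tau^2+h'_\tau$, where $h'_\tau=h_\tau$ for very small $\tau$, and $\frac12h_0\leq h'_\tau\leq 2h_0$ for all $\tau$. We extend this metric over $C_w$. Then we multiply it by a function with values in $(0,1]$ that equals $1$ on the collar and is very small outside a very thin neighborhood of the collar. In this way we achieve that every point of $C_w$ has distance less than $2$ from the boundary, and that $\vol(C_w)\leq 2^d\,\vol(\partial U_w)+\eta$.

Let $N^\circ$ be the complement of all tubes in $N$. The next lemma is proved in Appendix \ref{app2}.

\begin{lemma}
\label{tubes}
For sufficiently small $\eta<\frac14$, the tubes are disjoint and lie in the region where $P$ and its connection are trivial, and moreover:
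\begin{enumerate}
\item[(a)] the preimage of $N^\circ$ in $N(A_i)$ has intrinsic diameter at most $11$, for $i=0,1$;
\item[(b)] $\sum_{w}(\vol(U_w)+\vol(C_w))<\vol(N^\circ)$.
\end{enumerate}
\end{lemma}

We fix such an $\eta$. For a finite $\hat F$-set $V$, we define the closed Riemannian manifold $X(V)$ by replacing, in $N(V)$, the tube around every \emph{simple} component over $c_w$ with a copy of $C_w$. The pullback of $P$ extends trivially over the caps, and gives a principal bundle $P(V)\to X(V)$ with connection. We abbreviate
\begin{equation*}
X_i:=X(A_i)\qquad\text{and}\qquad M_i:=P(A_i).
\end{equation*}

\begin{lemma}
\label{topology}
The manifolds $X_i$ and $M_i$ are simply connected, and $X_i$ has diameter at most $15$.
\end{lemma}

\begin{proof}
In dimension $d\geq4$, surgery on a circle changes the fundamental group exactly by killing the class of this circle. Hence $\pi_1X_i=\pi_1Y(A_i)$, which is trivial by Lemma \ref{simply}. It follows that $\pi_1M_i$ is generated by a fibre. Over a copy of $\Sigma$ the bundle $M_i$ restricts to the Hopf fibration, in whose total space the fibres are contractible.

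Every point of $X_i$ has distance less than $2$ from the preimage of $N^\circ$. The bound on the diameter thus follows from Lemma \ref{tubes}(a).
\end{proof}

\begin{lemma}
\label{different}
The manifolds $X_0$ and $X_1$ are not isometric.
\end{lemma}

\begin{proof}
Let $X_i^\circ\subset X_i$ be the preimage of $N^\circ$. Since the circles have codimension at least three, $\pi_1N^\circ=\hat F$, and $X_i^\circ\to N^\circ$ is the connected covering that belongs to $A_i$. By Lemma \ref{tubes}(b), $X_i^\circ$ makes up more than half of the volume of $X_i$.

Suppose that $\varphi:X_0\to X_1$ is an isometry. Then $\varphi(X_0^\circ)$ meets $X_1^\circ$. By (N3), $\varphi$ commutes with the projections to $N^\circ$ near some point $x\in X_0^\circ$. Along any path in $X_0^\circ$ starting at $x$, the germ of $\varphi$ at $x$ has a continuation by local maps $X_0^\circ\to X_1^\circ$ over $N^\circ$. These maps are isometries. Since an isometry of a connected domain is determined by its 1-jet at one point, they coincide with $\varphi$. So $\varphi$ restricts to a morphism of coverings $X_0^\circ\to X_1^\circ$. This yields an $\hat F$-equivariant map $A_0\to A_1$, in contradiction to (\ref{fixed}).
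\end{proof}

It remains to see that $X_0$ and $X_1$ look alike along long paths. The maps $\phi_i$ induce coverings $N(B)\to N(A_i)$. We call a component of the preimage of $c_w$ in $N(B)$ \emph{bad} if it is not simple, but its image in $N(A_0)$ or in $N(A_1)$ is simple. Every other component is either simple together with both images, or non-simple together with both images.

Let $l\in X(B)$ be a point over $N^\circ$ in the copy of $N_0$ with index $(0,\omega_0)$. We remove from $X(B)$ the closed tubes around the bad components, and let $L$ be the connected component of $l$ in the remainder. Over $L$ the same surgeries have been performed in all three manifolds. Hence the two coverings induce local isometries
\begin{equation*}
q_0:L\to X_0\qquad\text{and}\qquad q_1:L\to X_1,
\end{equation*}
and both $q_0^*M_0$ and $q_1^*M_1$ are identified with $P(B)|_L$, as bundles with connection.

\begin{lemma}
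\label{lifting}
Every path in $X_i$ that starts at $q_i(l)$ and has length at most $(r-3)/5$ lifts to a path in $L$ starting at $l$.
\end{lemma}

\begin{proof}
We define a function $\lambda$ on $N(B)$. On the copy of $N_0$ with index $(f,\omega)$ it equals $|\omega|$, and on the handles it interpolates linearly in $u_s$. The values at the two ends of a handle differ by at most $1$, and agree if the label is not in $S$. By (N2) we have $|\dd\lambda|<2$.

Along a lift of the loop $c_w$ the function $\lambda$ varies by at most $3$. On a tube it differs by less than $\frac12$ from its value at the nearest point of the core. Thus its oscillation on a simple tube is at most $4$. By Lemma \ref{far}, a bad component consists of lifts of $c_w$ that all start at points with $\lambda\geq r+1$. Hence $\lambda>r-3$ on every bad tube.

We extend $\lambda$ over a cap of $X(B)$ as follows. Let $\mu$ be its maximum on the boundary. We put $\lambda(\tau,y):=(1-\tau)\lambda(y)+\tau\mu$ on the collar, and $\lambda:=\mu$ on the rest. On the collar, $|\dd\lambda|^2\leq 4^2+2\cdot2^2<25$. So $\lambda$ is a $5$-Lipschitz function on the closed manifold $X(B)$ with $\lambda(l)=0$. The closed ball of radius $(r-3)/5$ around $l$ is therefore a compact subset of $L$. A partial lift of the given path cannot leave this ball, and so extends to the whole path.
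\end{proof}

\subsubsection{Summary of Section \ref{sec22}}

Given $\ell>0$, we choose $r\geq 25\ell+3$ and divide all lengths by $5$. Lemmata \ref{topology}, \ref{different} and \ref{lifting} then combine to the following statement.

\begin{proposition}
\label{summary}
For every $d\geq4$ and $\ell>0$ there exist closed, simply connected Riemannian $d$-manifolds $X_0$ and $X_1$, principal circle bundles $M_i\to X_i$ with connection, a connected Riemannian manifold $L$ with a point $l$, and local isometries $q_i:L\to X_i$, such that:
\begin{enumerate}
\item[(a)] $X_0$ and $X_1$ have diameter at most $3$, and are not isometric.
\item[(b)] Every path from $q_i(l)$ of length at most $\ell$ lifts to a path in $L$ starting at $l$.
\item[(c)] $M_0$ and $M_1$ are simply connected, and $q_0^*M_0\cong q_1^*M_1$ as principal bundles with connection.
\end{enumerate}
\end{proposition}

\subsection{From Metrics to Connections}
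\label{sec23}

Let $X$ be a closed, connected Riemannian manifold. Let $\mathrm{pr}:M\to X$ be a principal bundle with connection, with structure group $\R/2\pi\Z$ or $\R$ and fundamental vector field $E$. The principal connection identifies $TM$ with $\mathrm{pr}^*TX\oplus\R E$. We equip this sum with the metric $g$ in which $E$ is a unit vector orthogonal to the first summand, and with the sum $\nabla^0$ of the pulled back Levi-Civita connection and the trivial connection. We define
\begin{equation*}
\nabla^1_uv:=\nabla^0_uv+g(E,v)\,u-g(u,v)\,E
\qquad\text{and}\qquad
\nabla:=\nabla^1-\tfrac12T^1,
\end{equation*}
where $T^1$ is the torsion of $\nabla^1$. The connection $\nabla^1$ preserves $g$, the connection $\nabla$ is torsion-free, and both have the same geodesics. The construction is local: a connection-preserving bundle map over a local isometry is affine.

\begin{proposition}
\label{thermostat}
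The connection $\nabla$ has the following properties.
\begin{enumerate}
\item[(a)] It is complete.
\item[(b)] The projection to $X$ of every geodesic has total length at most $\pi$.
\item[(c)] If the diameter of $X$ is less than $\pi$, then $M$ is geodesically connected.
\end{enumerate}
\end{proposition}

\begin{proof}
Geodesics have constant speed with respect to $g$. At unit speed, their equation is
\begin{equation}
\label{geodesic}
\nabla^0_{\dot\gamma}\dot\gamma=E-g(E,\dot\gamma)\,\dot\gamma.
\end{equation}
Let $W$ be a $\nabla^0$-parallel unit vector field along $\gamma$ that is orthogonal to $E$. Inserting the ansatz on the left into (\ref{geodesic}) gives the equation on the right:
\begin{equation}
\label{ansatz}
\dot\gamma=\sin\theta\cdot W+\cos\theta\cdot E,
\qquad\qquad
\dot\theta=-\sin\theta.
\end{equation}
The constant solutions $\theta=0$ and $\theta=\pi$ give the fibres. The solutions in $(0,\pi)$ exist on all of $\R$, and decrease from $\pi$ to $0$. For these, $\mathrm{pr}\circ\gamma$ runs along a geodesic of $X$ with unit tangent $W$, at the speed $\sin\theta=-\dot\theta$. Every unit initial vector occurs in (\ref{ansatz}), so that we have found all geodesics. This shows (a) and (b).

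While $\theta$ decreases from $\theta_1+\delta$ to $\theta_1$, the projection covers the length $\delta$. In the same time $\gamma$ moves along the fibres, relative to parallel transport in $M\to X$, by the amount
\begin{equation}
\label{shift}
\int\cos\theta\,\dd t=\log\frac{\sin(\theta_1+\delta)}{\sin\theta_1}=\log(\cos\delta+\sin\delta\cot\theta_1).
\end{equation}
For fixed $0<\delta<\pi$, the expression (\ref{shift}) attains every real value as $\theta_1$ runs through $(0,\pi-\delta)$. Hence two points of $M$ in different fibres are joined by a geodesic that lies over a shortest geodesic of $X$. Two points in the same fibre are joined by that fibre.
\end{proof}

\begin{lemma}
\label{recover}
Let $M\to X$ and $M'\to X'$ be two such bundles with structure group $\R/2\pi\Z$. If there is an affine diffeomorphism $\Phi:M\to M'$, then $X$ and $X'$ are isometric.
\end{lemma}

\begin{proof}
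Along a non-constant geodesic that is not a fibre, $g(E,\dot\gamma)$ is strictly increasing. So the fibres are the only non-constant periodic geodesics. It follows that $\Phi$ sends fibres to fibres. Since it preserves least periods, $\dd\Phi(E)=\pm E$.

On the unit tangent bundle of $M$, the continuous function $v\mapsto|\dd\Phi(v)|$ is invariant under the geodesic flow, because geodesics have constant speed on both sides. By (\ref{ansatz}) and compactness, every orbit accumulates at a vector $\pm E$. The function is therefore identically $1$, and $\Phi$ is an isometry. As it preserves the fibres of two Riemannian submersions, it induces an isometry of their bases.
\end{proof}

\subsection{Main Theorem}
\label{sec24}

We can now answer the questions raised in the Introduction.

\begin{theorem}
\label{main}
Let $n\geq5$ and $k\geq0$. There exist closed, simply connected $n$-manifolds $M_0$ and $M_1$ with torsion-free connections, and a linear isomorphism $I:T_{p_0}M_0\to T_{p_1}M_1$, such that:
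\begin{enumerate}
\item[(a)] Both connections are complete and geodesically connected.
\item[(b)] The isomorphism $I$ is $k$-admissible.
\item[(c)] There is no affine diffeomorphism between $M_0$ and $M_1$. In particular, $I$ is not integrable.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Proposition \ref{summary} with $d:=n-1$ and $\ell:=(k+1)\pi$, and equip the circle bundles $M_i$ with the connections $\nabla$ of Section \ref{sec23}. Since $3<\pi$, assertion (a) follows from Proposition \ref{thermostat}.

Let $Z:=q_0^*M_0\cong q_1^*M_1$. The bundle maps $\hat q_i:Z\to M_i$ pull the two connections back to the same connection on $Z$. We choose $z\in Z$ over $l$, and put
\begin{equation*}
p_i:=\hat q_i(z)\qquad\text{and}\qquad I:=(\dd\hat q_1)_z\circ(\dd\hat q_0)_z^{-1}.
\end{equation*}
Let $\gamma$ be a broken geodesic from $p_0$ with at most $k$ breaks. By Proposition \ref{thermostat}(b), its projection to $X_0$ has length at most $\ell$, and so lifts to $L$. This means that $\gamma$ lifts to $Z$. Lemma \ref{criterion}(a) gives (b).

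The first statement in (c) follows from Lemma \ref{recover}, as $X_0$ and $X_1$ are not isometric. The second follows because a local diffeomorphism between closed, simply connected manifolds is a diffeomorphism.
\end{proof}

Each $I_\gamma$ in this proof is the differential of a local affine isomorphism. Thus all covariant derivatives of the curvature correspond as well. The same proof applies to the connections $\nabla^1$, for which $I$ is a linear isometry. So Ambrose's theorem on one break already fails for metric connections on closed Riemannian manifolds, once torsion is allowed.

\section{Variants of the Construction}
\label{sec3}

The same data lead to three further examples.

\subsection{Curves of Bounded Length}

In a closed Riemannian manifold, every point is reached by a curve that is not longer than the diameter. One might expect that Ambrose's theorem only needs curves of comparable length. This is not so.

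\begin{corollary}
For every $d\geq4$ and $C>0$ there exist closed, simply connected, non-isometric Riemannian $d$-manifolds of diameter at most $1$, and a linear isometry $I$ between two of their tangent spaces, such that $I_\gamma$ preserves the curvature for every broken geodesic $\gamma$ of length at most $C$.
\end{corollary}

\begin{proof}
We take $\ell=3C$ in Proposition \ref{summary}, rescale, and argue as in Lemma \ref{criterion}(a).
\end{proof}

\subsection{Non-compact Affine Manifolds}
\label{sec32}

Let us replace the circle bundles in the proof of Theorem \ref{main} by the products $X_i\times\R$ with the trivial principal connections, and $Z$ by $L\times\R$. We obtain again simply connected, complete and geodesically connected affine manifolds, together with a $k$-admissible isomorphism $I$.

This isomorphism is not integrable. Indeed, an integrating map $f$ would satisfy $f\circ(q_0\times\mathrm{id})=q_1\times\mathrm{id}$ by Lemma \ref{criterion}(b). The map $q_0$ is surjective, since $\ell\geq3$. Hence $f=\varphi\times\mathrm{id}$ for a local isometry $\varphi:X_0\to X_1$, and $\varphi$ would be an isometry.

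For later use we note that, by (\ref{ansatz}), the $\R$-coordinate is unbounded on each half of every non-constant geodesic.

\subsection{Metrics of Split Signature}

A torsion-free connection on $M$ determines a natural metric on $T^*M$, its Riemann extension \cite{patterson}. In canonical coordinates it is $2\,\dd x^a\dd\xi_a-2\,\xi_c\Gamma^c_{ab}\,\dd x^a\dd x^b$.

\begin{corollary}
For every $n\geq5$ and $k\geq0$ there exist two complete, simply connected pseudo-Riemannian manifolds of signature $(n,n)$, in each of which any two points are joined by a geodesic with at most one break, and a $k$-admissible linear isometry that is not integrable.
\end{corollary}

\begin{proof}
We take the cotangent bundles of the manifolds in Theorem \ref{main}. The Euler-Lagrange equations of the Riemann extension say that $x(t)$ is a geodesic of $M_i$, and that $\xi(t)$ solves a linear equation of second order along $x(t)$. For constant $x$ this equation is $\ddot\xi=0$. Thus $T^*M_i$ is complete. Two points are joined by a geodesic lying over a geodesic of $M_i$, followed by a segment in a fibre.

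The maps $\hat q_i$ induce local isometries $T^*Z\to T^*M_i$. Geodesics with at most $k$ breaks project to geodesics with at most $k$ breaks, so that Lemma \ref{criterion}(a) applies at the zero covector over $z$. By Lemma \ref{criterion}(b), an integrating map would restrict on the zero sections to a map $f:M_0\to M_1$ with $f\circ\hat q_0=\hat q_1$. Since $\hat q_0$ is surjective, $f$ would be an affine local diffeomorphism, contradicting Theorem \ref{main}(c).
\end{proof}

\section{Pseudoconvex and Disprisoning Connections}
\label{sec4}

In this section we describe a class of connections for which unbroken geodesics do suffice. Torsion is allowed, and nothing is assumed about conjugate points.

\subsection{The Degree of the Exponential Map}

\begin{definition}[see \cite{beem}]
An affine manifold $M$ is \emph{pseudoconvex} if for every compact $K\subset M$ there is a compact $K'\subset M$ containing all geodesic segments with both endpoints in $K$. It is \emph{disprisoning} if no half of a non-constant, inextendible geodesic lies in a compact set.
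\end{definition}

\begin{proposition}
\label{degree}
Let $M$ be pseudoconvex and disprisoning. Then, for every $p\in M$, the map $\exp_p:D_p\to M$ is proper and has non-zero degree modulo $2$. In particular, $M$ is geodesically connected.
\end{proposition}

\begin{proof}
Let $D\subset TM$ be the union of the sets $D_p$, and consider
\begin{equation*}
\Exp:D\to M\times M:v\mapsto(\gamma_v(0),\gamma_v(1)).
\end{equation*}
We first show that $\Exp$ is proper. Let $v_j$ be a sequence with $\Exp(v_j)\in K\times K$, so that all segments $\gamma_{v_j}$ lie in $K'$. If $|v_j|$ were unbounded in an auxiliary metric, a subsequence with $|v_j|\to\infty$ would give a limit $u$ of the vectors $v_j/|v_j|$. The whole forward half of the geodesic with initial vector $u$ would then lie in $K'$. So a subsequence of the $v_j$ converges to some $v\in TM$. If $v\notin D$, the same contradiction arises with $v$ in place of $u$. Thus $\Exp$ is proper.

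A pair $(p,y)$ is a regular value of $\Exp$ if and only if $y$ is a regular value of $\exp_p$. Hence it suffices to compute the degree of $\Exp$ modulo $2$. Reversal of geodesics is a smooth involution $\iota(v):=-\dot\gamma_v(1)$ of $D$. It has no fixed points outside the zero section, and $\Exp$ intertwines it with the exchange of the two factors of $M\times M$.

The preimage of $(p,p)$ consists of the regular, isolated point $0_p$ and of a compact, $\iota$-invariant set $G$ of non-zero vectors. We choose a chart centered at $p$, and an invariant, relatively compact, open neighborhood $O$ of $G$ whose closure misses the zero section and is mapped into the square of the chart. The restriction $\Exp|_O$ is an equivariant map to $\R^n\times\R^n$. It is thus a section of a vector bundle over the manifold $O/\iota$, with compact zero set. A small, compactly supported perturbation makes this section transverse to zero.

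We obtain a map $D\to M\times M$ that is properly homotopic to $\Exp$ and has $(p,p)$ as a regular value. The preimage of this value consists of $0_p$ and of finitely many pairs $\{v,\iota(v)\}$. So the degree is odd. A proper map of odd degree is surjective.
\end{proof}

\subsection{Integration of Admissible Isomorphisms}

\begin{theorem}
\label{positive}
Let $M$ be simply connected, pseudoconvex and disprisoning, and let $M'$ be complete. Then every $0$-admissible isomorphism $I:T_pM\to T_{p'}M'$ is integrable. If in addition $M$ is complete and $M'$ is simply connected, then $I$ is the differential of an affine diffeomorphism.
\end{theorem}

\begin{proof}
We use the horizontal map $\sigma:D_p\to Q$ of Lemma \ref{cartan}, which covers $\exp_p$. Let $y_0$ be a regular value of $\exp_p$. By Proposition \ref{degree} it has an odd number of preimages. Hence there is a point $\zeta\in Q$ over $y_0$ for which $\sigma^{-1}(\zeta)$ has an odd number of elements.

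We claim that every smooth path $c:[0,1]\to M$ from $y_0$ has a horizontal lift $\tilde c$ starting at $\zeta$, and that
\begin{equation}
\label{inside}
\tilde c(t)\in\sigma\big(\exp_p^{-1}(c(t))\big)\qquad\text{for all }t.
\end{equation}
Suppose first that $c$ is transverse to $\exp_p$ and ends at a regular value. Then
\begin{equation*}
\Lambda:=\{(t,v)\in[0,1]\times D_p\mid c(t)=\exp_p(v)\}
\end{equation*}
is a compact 1-manifold whose boundary lies over $t=0$ and $t=1$. The horizontal lifts of $c$ are the integral curves of a vector field on $c^*Q$ that covers $\partial/\partial t$. Since $\sigma$ is horizontal, the map $\Lambda\to c^*Q:(t,v)\mapsto(t,\sigma(v))$ is tangent to this vector field. So it sends each component of $\Lambda$ into a single maximal integral curve.

Consider the components that are sent into the integral curve through $(0,\zeta)$. Their boundary points over $t=0$ are exactly the elements of $\sigma^{-1}(\zeta)$. Since the number of these is odd, one of the components is an arc from $t=0$ to $t=1$. This proves the claim for $c$.

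An arbitrary smooth path from $y_0$ is a $C^1$-limit of paths of the above kind. By (\ref{inside}) and the properness of $\exp_p$, their lifts stay in one compact subset of $Q$. The claim now follows from the continuous dependence of solutions of differential equations on the equation.

If $c$ ends at a regular value, then (\ref{inside}) confines $\tilde c(1)$ to a finite set. Therefore $\tilde c(1)$ does not change under homotopies of $c$ with fixed endpoints. The same then holds for every endpoint, as one sees by appending a fixed path to a regular value. Since $M$ is simply connected, $s(c(1)):=\tilde c(1)$ defines a smooth horizontal section $s:M\to Q$.

The maps $\sigma$ and $s\circ\exp_p$ are both horizontal, cover $\exp_p$, and agree on $\sigma^{-1}(\zeta)$. As $D_p$ is connected, they are equal. Thus $s(p)=\sigma(0)=(p,p',I)$, and $I$ is integrable. An integrable isomorphism is $k$-admissible for all $k$, so that the last assertion follows from Theorem \ref{cah}.
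\end{proof}

Both conditions on $M$ are needed, even for complete and geodesically connected connections. The manifolds of Theorem \ref{main} are compact, and hence pseudoconvex. Those of Section \ref{sec32} are disprisoning.

\appendix
\tocsection{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{equation}{0}

\subsection{Proof of Lemma \ref{cartan}}
\label{app1}

We identify $T_pM$ and $T_{p'}M'$ with $\R^n$ in such a way that $I$ becomes the identity. Parallel transport along the geodesics $\gamma_v$ trivializes $\exp_p^*TM$. In this trivialization, the differential of $\exp_p$ is an $\R^n$-valued 1-form $\alpha$ on $D_p$, and the connection is a $\mathfrak{gl}_n$-valued 1-form $\beta$. Torsion and curvature become functions $v\mapsto T_v$ and $v\mapsto R_v$. We have $\alpha_v(v)=v$ and $\beta_v(v)=0$, as well as the structure equations
\begin{equation*}
\dd\alpha+\beta\wedge\alpha=\tfrac12T(\alpha,\alpha)
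\qquad\text{and}\qquad
\dd\beta+\beta\wedge\beta=\tfrac12R(\alpha,\alpha).
\end{equation*}
For $v\in D_p$ and $w\in\R^n$ we put $a(t):=t\alpha_{tv}(w)$ and $b(t):=t\beta_{tv}(w)$. Contracting the structure equations with the radial vector field gives
\begin{equation*}
\dot a=w+b\,v+T_{tv}(v,a),\qquad\dot b=R_{tv}(v,a),\qquad a(0)=0,\qquad b(0)=0.
\end{equation*}
If $I$ is $0$-admissible, then $M'$ leads to the same initial value problem. Hence $\alpha=\alpha'$ and $\beta=\beta'$ on $D_p$. Since $I_{\gamma_v}$ is the identity matrix in our trivializations, these are precisely the two conditions (\ref{horizontal}).\hfill$\square$

\subsection{Proof of Lemma \ref{tubes}}
\label{app2}

The first assertions are clear. Assertion (b) holds because the volumes of $U_w$ and $\partial U_w$ tend to zero with $\eta$.

For (a), let $c\subset N(A_i)$ be the preimage of all circles. We cover $N(A_i)$ by finitely many small open sets $O_j$. Each of them is either a ball whose closure misses $c$ or, in Fermi coordinates along $c$, the product of an interval with a disc of dimension $d-1\geq3$. If they are small enough, then for all sufficiently small $\eta$ the complement of the tubes in $O_j$ is connected and has intrinsic diameter at most $1$.

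We pick a point in each $O_j\setminus c$. The diameter of $N(A_i)$ is at most $8$, so by general position any two of these points are joined by a path of length less than $9$ that misses $c$. For small $\eta$, these finitely many paths miss the tubes. This gives the bound $1+9+1=11$.\hfill$\square$

\tocsection{Table of Notations}

\noindent
\begin{tabular}{@{}lp{0.62\textwidth}l@{}}
$Q$ & the manifold of linear isomorphisms between tangent spaces of $M$ and $M'$. & Section \ref{sec1}\\
$I_\gamma$ & the transport of $I$ along a broken geodesic. & Section \ref{sec1}\\
$\Omega$ & a finite $F$-set on which the relators act trivially near $\omega_0$. & Section \ref{sec21}\\
$A_0,A_1,B$ & the three finite $\hat F$-sets. & Section \ref{sec22}\\
$\mathcal W$ & the words along which surgery is performed. & Section \ref{sec22}\\
$N(V)$, $X(V)$ & the covering of $N$ associated to $V$, before and after surgery. & Section \ref{sec22}\\
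$L$ & the manifold that maps locally isometrically to $X_0$ and $X_1$. & Section \ref{sec22}\\
$E$ & the fundamental vector field of a principal bundle. & Section \ref{sec23}
\end{tabular}

\end{document}
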